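\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\title{Small solutions of $gh=x$ in matrix groups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

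\begin{document}

\begin{abstract}
We show that, for $G=\GL_n$ or $\SL_n$ and every modulus $q$, each $x\in G(\Z/q)$ is a product of two elements of $G(\Z/q)$ with all entries in $[1,c_nq^{1/2+C/\log n}]$, where $C$ is absolute. No exponent below $1/2$ is possible. Hence the matrix analogue of the conjecture on small points of modular hyperbolas holds in the limit of large dimension. The exponents previously known, due to Perret-Gentil for prime $q$, tend to $1$, and completion of exponential sums cannot go below $3/4$. For products of $r$ matrices we likewise reach the optimal exponent $1/r$ in the limit. Instead of bounding Kloosterman sums, we build, row by row, a short integral lift of $x$ that factors over $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, $n\ge2$ and $q\ge2$ are integers, and $|\cdot|$ denotes the largest absolute value of an entry of a vector or a matrix.

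\subsection{The cases of $\F_p^\times$ and $\GL_n(\F_p)$}

A classical conjecture predicts that, for $\varepsilon>0$ and every large prime $p$, each $x\in\F_p^\times$ can be written as $gh$ with $|g|,|h|\le p^{1/2+\varepsilon}$. Weil's bound for Kloosterman sums gives the exponent $3/4$, in the form $O(p^{3/4})$ due to Garaev. We refer to Shparlinski's survey \cite[Section 3.1]{Shp}, which also proposes the study of the matrix congruence \cite[Section 6.2]{Shp}.

Hu and Li \cite{HL} proved that the solutions of $gh=x$ in $\GL_n(\F_p)$ equidistribute. Perret-Gentil \cite{PG} extended this to $\SL_n(\F_p)$ for $n\ge3$. Using the Fouvry--Katz stratification, he also found solutions with entries in $[0,O(p^{\theta+\varepsilon})]$, where
\begin{equation}\label{eq:PG}
\theta=1-\frac1{2(n^2+1)}\quad\text{for }\GL_n,\qquad\theta=1-\frac1{2(n^2+2)}\quad\text{for }\SL_n
\end{equation}
(see \cite[Section 1.5]{PG}). We know of no smaller exponent in the literature.

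Matrix Kloosterman sums are now much better understood \cite{ET}, but this approach has the same limit as for $n=1$. For entries of size $T$, the expected number of solutions in $\GL_n(\F_p)$ is about $T^{2n^2}/p^{n^2}$. Even square-root cancellation in every complete sum would leave an error $p^{n^2/2}$, which requires $T>p^{3/4}$.

\subsection{Two factors}

We go below this barrier and reach the exponent $1/2$ as $n\to\infty$.

\begin{theorem}\label{thm:two}
There is an absolute constant $C$ with the following property. Let $G$ be $\GL_n$ or $\SL_n$, and let $x\in G(\Z/q)$. There exist $g,h\in M_n(\Z)$, with reductions in $G(\Z/q)$, such that $gh\equiv x\pmod q$ and all the entries of $g$ and $h$ lie in
\[\big[1,\ c_n\,q^{1/2+C/\log n}\big],\]
where $c_n$ depends only on $n$.
\end{theorem}

Every lift of the elementary matrix $x=I+\lfloor q/2\rfloor e_{1,2}$ has norm at least $\lfloor q/2\rfloor$. For this $x$,
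\begin{equation}\label{eq:lower}
g_1\cdots g_r\equiv x\pmod q\quad\Longrightarrow\quad n^{r-1}|g_1|\cdots|g_r|\ge\lfloor q/2\rfloor.
\end{equation}
Thus the best exponent in Theorem \ref{thm:two} lies between $1/2$ and $1/2+C/\log n$.

\begin{remarks}
\begin{enumerate}
\item Our constant $C$ is large, so Theorem \ref{thm:two} improves on \eqref{eq:PG} only for large $n$. We do not obtain the exponent $1/2+\varepsilon$ for all $\varepsilon>0$ in any fixed dimension, nor do we treat boxes in arbitrary position.
\item The solutions are not equidistributed at this scale. The equation $gh=I$ already has $\asymp_n T^{\lfloor n^2/2\rfloor}$ solutions over $\Z$ with $|g|,|h|\le T$ (see \cite[Theorem 1.1]{BKOSW}). For large $T\le q^{3/5}$, this is far more than $T^{2n^2}/q^{n^2}$.
\end{enumerate}
\end{remarks}

\subsection{Any number of factors}

The number of factors and their sizes can be prescribed.

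\begin{theorem}\label{thm:many}
There is an absolute constant $C$ with the following property. Let $G$ and $x$ be as in Theorem \ref{thm:two}, let $r\ge2$, and let $\alpha_1,\dots,\alpha_r\ge0$ have sum $1$. There exist $g_1,\dots,g_r\in M_n(\Z)$, with reductions in $G(\Z/q)$, such that
\[g_1\cdots g_r\equiv x\pmod q,\qquad|g_i|\ll_n q^{\alpha_i+C/\log n}\quad(1\le i\le r).\]
\end{theorem}

Combined with \eqref{eq:lower}, this determines exactly how many small matrices are needed.

\begin{corollary}
Let $0<\alpha<1$ with $1/\alpha\notin\Z$. Suppose that $n$ is large in terms of $\alpha$, and that $q$ is large in terms of $n$ and $\alpha$. Then $\lceil1/\alpha\rceil$ is the least $r$ such that every element of $G(\Z/q)$ is a product of $r$ elements having lifts of norm at most $q^\alpha$.
\end{corollary}

\subsection{Lifts that factor}

Factoring $X\in M_n(\Z)$ amounts to finding a lattice between $X\Z^n$ and $\Z^n$, as in \cite{BKOSW}. The factors are small when the successive minima $\lambda_1\le\dots\le\lambda_n$ of this lattice are close to each other. Both theorems will follow from the next one.

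\begin{theorem}\label{thm:lift}
Let $n$ be larger than an absolute constant, let $q$ be large in terms of $n$, and put $L=q^{3000/\log n}$. Let $x\in\GL_n(\Z/q)$ and $\delta\in(\Z/q)^\times$. There exist $X\in M_n(\Z)$ with $X\equiv x\pmod q$ and entries in $[q,O_n(qL)]$, and a nonincreasing family of lattices
\[X\Z^n\subset\Gamma(\alpha)\subset\Z^n\qquad(0\le\alpha\le1),\]
such that $[\Z^n:\Gamma(\alpha)]\equiv\delta\pmod q$ and
\[q^\alpha L^{-1/10}\le\lambda_1(\Gamma(\alpha))\le\lambda_n(\Gamma(\alpha))\ll_n q^\alpha L^{1/5}.\]
\end{theorem}

The reason for the factor $1/\log n$ is the following. Each row of $X$ can be chosen in about $L^n$ ways. When $J$ rows remain, we can ask that the next one depend linearly on its predecessors modulo a prime $d$. This costs $J$ congruences, so it should be possible for $d\approx L^{cn/J}$. It forces $d\mid\det X$, whatever the later rows are. The product of these primes is about $L^{cn\sum1/J}$, and the harmonic series makes it as large as $q^n$.

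The difficulty is to show that the congruences remain solvable after many rows have been constrained, and that the resulting lattices have balanced minima. This must use the invertibility of $x$, since the conclusion fails for $x=0$. It enters through the choice of the first rows (Proposition \ref{prop:first}).

Lifting one row at a time goes back to Sarnak and to Kamber and Varj\'u \cite{KV}, who showed that the worst-case exponent for lifts to $\SL_n(\Z)$ is $2$. Bounding the rank of a set of short vectors, as we do in Section \ref{sec:short}, is close to their treatment of Bohr sets of small radius. Balancing the concentration probability of a vector against the number of vectors with the same structure is an idea from inverse Littlewood--Offord theory \cite{TV}.

\begin{notation}
From now on, implied constants depend only on $n$, and $o(1)$ refers to $q\to\infty$, uniformly in $x$. We write $B(R)=\{y\in\R^n:|y|\le R\}$, and $\#S$ for the cardinality of $S$. The first $k$ coordinates of a vector $c$ form the vector $c_{\le k}$.
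\end{notation}

\section{Tools}

\subsection{Lattices, heights and primes}

Successive minima are taken with respect to $|\cdot|$, covolumes are Euclidean, and $\Gamma^*$ is the dual of $\Gamma$. The next statement gathers standard consequences of the theorems of Minkowski and Mahler \cite[Chapters V and VIII]{Cas}.

\begin{proposition}\label{prop:gn}
Let $\Gamma\subset\R^n$ be a lattice of rank $m$, with successive minima $\lambda_j$.
\begin{enumerate}
\item It has a \emph{reduced} basis $b_1,\dots,b_m$, meaning that $|b_j|\asymp\lambda_j$, $\prod_j|b_j|\asymp\covol\Gamma$ and $|\sum_jt_jb_j|\asymp\max_j|t_j||b_j|$ for all real $t_j$.
\item We have $\#(\Gamma\cap B(R))\asymp\prod_j\max(1,R/\lambda_j)$.
\item If $m=n$, then $\lambda_n(\Gamma)\lambda_1(\Gamma^*)\asymp1$ and
\[\#(\Gamma\cap B(R))\asymp\frac{R^n}{\covol\Gamma}\,\#(\Gamma^*\cap B(1/R)).\]
\end{enumerate}
In particular, if $m=n$, then
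\begin{equation}\label{eq:round}
\lambda_n(\Gamma)\ll R\quad\Longleftrightarrow\quad\#(\Gamma\cap B(R))\ll R^n/\covol\Gamma.
\end{equation}
\end{proposition}

The height of a subspace $U\subset\Q^m$ is $\hgt(U)=\covol(U\cap\Z^m)$. By \cite{Sch}, we have $\hgt(U^\perp)=\hgt(U)$, and $\Q^m$ has $O_m(T^m)$ subspaces of height at most $T$.

For a lattice $\Delta\supset\Z^n$, we write $[\Delta]=[\Delta:\Z^n]$. If $y_1,\dots,y_m\in\Delta$ are independent, the integer points of the lattice they generate form a sublattice of index at most $[\Delta]$. Hence their span $U$ satisfies
\begin{equation}\label{eq:height}
\hgt(U)\le[\Delta]\,\|y_1\wedge\dots\wedge y_m\|,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm.

Finally, we use Linnik's theorem in the following form \cite[Corollary 18.8]{IK}. There is an absolute constant $A$ such that, for $q$ large and $(a,q)=1$,
\begin{equation}\label{eq:linnik}
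\sum_{\substack{m\le y\\m\equiv a\ (\mathrm{mod}\ q)}}\Lambda(m)\gg yq^{-3/2}\qquad(y\ge q^A).
\end{equation}

\subsection{Random rows}

Until the end of Section \ref{sec:lift}, we work under the hypotheses of Theorem \ref{thm:lift}. We set
\begin{gather*}
\varepsilon=\frac{3000}{\log n},\qquad L=q^\varepsilon,\qquad P=qL,\qquad H=L^{n/10},\\
u=\lfloor n^{1/4}\rfloor,\qquad J_0=\lfloor n^{1/5}\rfloor,\qquad J_1=n^{1/8},\qquad\Theta=q^u,\qquad E=L^{n/(100J_0)}.
\end{gather*}
Since $n$ and $q$ are large, comparing exponents gives
\begin{equation}\label{eq:par}
L\le q^{1/10},\quad(2q+1)^{J_0}\le\Theta,\quad\Theta^{100}P^{4n/J_1^2}\le E,\quad P^{n/J_1}\le L^{n/100}.
\end{equation}

We identify $x$ with its lift with entries in $[0,q)$, and denote its rows by $x_i$. A \emph{random row of index $i$} is $x_i+qK$, where $K$ is uniform in $\Z^n\cap[1,\kappa L]^n$ and $\kappa=\kappa(n)$ is a large constant. Every row of $X$ will be of this form. Its entries then lie in $[q,O(P)]$, and the rows are automatically independent over $\Q$.

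For a lattice $\Delta\supset\Z^n$, let
\[N(\Delta)=\#\big(\Delta\cap B(1/L)\big).\]

\begin{proposition}\label{prop:ball}
Let $Y$ be a random row, and let $\Delta\supset\Z^n$ be a lattice with $([\Delta],q)=1$. For any map $\chi:\Delta\to\R/\Z$,
\[\PP\big(Y\cdot y\equiv\chi(y)\ (\mathrm{mod}\ 1)\text{ for all }y\in\Delta\big)\ll N(\Delta)/[\Delta].\]
If $N(\Delta)=1$, then $\PP(Y\in\Delta^*)\gg1/[\Delta]$.
\end{proposition}

\begin{proof}
The index of $\Delta^*$ in $\Z^n$ is $[\Delta]$, which is prime to $q$. So the $K$ that satisfy the first condition lie in one coset of $\Delta^*$. The probability is therefore $\ll L^{-n}\#(\Delta^*\cap B(\kappa L))$, and Proposition \ref{prop:gn} gives the first bound.

The condition $Y\in\Delta^*$ defines a full coset of $\Delta^*$ in the variable $K$. If $N(\Delta)=1$, then $\lambda_n(\Delta^*)\ll L$, with a constant independent of $\kappa$. For $\kappa$ large, every coset thus has $\gg L^n/[\Delta]$ points in $[1,\kappa L]^n$.
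\end{proof}

For a nonzero subspace $U\subset\Q^n$, let $\sigma(U)=\max_{y\in\Z^n}\PP(K\in y+U^\perp)$. This bounds the probability that a random row has a given restriction to $U$.

\begin{proposition}\label{prop:sigma}
Each nonzero $U\subset\Q^n$ lies in a subspace $V$, of dimension $v$ say, such that
\begin{equation}\label{eq:V}
\hgt(V)\ll\hgt(U),\qquad\sigma(U)\ll\frac1{L^v\hgt(V)}.
\end{equation}
Moreover, for $m\ge1$, $1\le a\le n/10$ and $1\le T\le H$,
\begin{equation}\label{eq:sum}
\sum_{\dim U=m,\ \hgt(U)\le T}\sigma(U)^{n-a}\ll T^aL^{-4mn/5}.
\end{equation}
\end{proposition}

\begin{proof}
Take a reduced basis of $U^\perp\cap\Z^n$, and let $V^\perp$ be spanned by those of its vectors $b_j$ with $|b_j|\le L$. Then $\hgt(V)\asymp\prod_{|b_j|\le L}|b_j|\ll\hgt(U)$. By Proposition \ref{prop:gn}(2), $\sigma(U)\ll L^{-n}\prod_{|b_j|\le L}L/|b_j|$. This proves \eqref{eq:V}.

A given $V$ projects bijectively onto some $v$ coordinates, and this projection does not increase heights. So $V$ contains $O(T^v)$ subspaces of height at most $T$. Summing dyadically over $\hgt(V)$, the left side of \eqref{eq:sum} is
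\[\ll\sum_{v\ge m}T^vL^{-v(n-a)}\sum_{\hgt(V)\ll T}\hgt(V)^{a-n}\ll T^a\sum_{v\ge m}\big(HL^{-9n/10}\big)^v.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:lift}}\label{sec:lift}

\subsection{The first rows}

Let $k_0=n-J_0$. For an integer matrix $X$ with $n$ columns, $\ker X$ denotes its kernel in $\Z^n$.

\begin{proposition}\label{prop:first}
Let $X_0$ consist of independent random rows of indices $1,\dots,k_0$. With probability $1-o(1)$, the following hold.
\begin{enumerate}
\item[(a)] If $U\subset\Q^n$ has dimension $u$ and height at most $H$, then $X_0U$ is not contained in the span of $u+1$ integer vectors of norm at most $q\log q$.
\item[(b)] The equation $X_0w=tc$ has no solution with $w\in\Z^n$, $t\in\Z$, $c\in\Z^{k_0}$ and
\[0<|w|\le\Theta^{15},\qquad(t,q)=1,\qquad|c|\le q.\]
\item[(c)] We have $\lambda_1(\ker X_0)^{J_0}\ge P^nL^{-n/100}$.
\end{enumerate}
\end{proposition}

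\begin{proof}
Let $x^0$ be the matrix formed by the first $k_0$ rows of $x$.

(a) Fix $U$, and let $A_U$ be a matrix whose columns are a basis of $U\cap\Z^n$. We first count the spans $W\subset\Q^{k_0}$ as in (a) for which $X_0U\subset W$ is possible. Adding coordinate vectors, we may assume that $\dim W=u+1$. Then $W\cap\Z^{k_0}$ has a basis matrix $A_W$ with $|A_W|\ll q\log q$. The inclusion gives
\begin{equation}\label{eq:AW}
x^0A_U\equiv A_WM\pmod q
\end{equation}
for some integer $(u+1)\times u$ matrix $M$.

As $x$ is invertible, the rows of $xA_U$ generate $(\Z/q)^u$. So those of $x^0A_U$ generate a subgroup of order at least $q^{u-J_0}$. Hence the map $y\mapsto yM$ on $(\Z/q)^{u+1}$ has a kernel of order at most $q^{J_0+1}$. Given $M$ modulo $q$, each row of $A_W$ therefore has at most $q^{J_0+1}$ possible values modulo $q$ in \eqref{eq:AW}. The number of $W$ is
\[\ll q^{u(u+1)+k_0(J_0+1)}(\log q)^{O(1)}\ll q^{n(J_0+2)}.\]

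Now fix $W$. Choose $u+1$ coordinates onto which it projects bijectively, and condition on the corresponding rows of $X_0$. If $X_0U\subset W$, the restriction to $U$ of every other row is determined. This has probability at most $\sigma(U)^{k_0-u-1}$. By \eqref{eq:sum} with $a=J_0+u+1\le2u$, property (a) fails with probability
\[\ll q^{n(J_0+2)}H^{2u}L^{-4un/5}=q^{n(J_0+2-3\varepsilon u/5)}=o(1).\]

(b) We may assume that $|t|\ll P\Theta^{15}$, taking $t=1$ if $c=0$. Given $w$ and $t$, the congruence $c\equiv t^{-1}x^0w\pmod q$ leaves $O(1)$ choices for $c$. Each is attained with probability at most $\sigma(\Q w)^{k_0}$. A line contains $O(\Theta^{15})$ of the vectors $w$. By \eqref{eq:sum}, property (b) fails with probability $\ll P\Theta^{30+15J_0}L^{-4n/5}=o(1)$.

(c) Define $\rho$ by $\rho^{J_0}=P^nL^{-n/100}$, and let $w\in\Z^n$ with $0<|w|\le\rho$. Apply \eqref{eq:V} to $\Q w$, expand $w$ in a reduced basis of $V\cap\Z^n$, and discard the terms with coefficient zero. This gives, for some $v\ge1$,
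\[w=\sum_{j=1}^vt_jb_j,\qquad0<|t_j|\ll\rho,\qquad b_j\in\Z^n,\qquad|b_j|\le\beta_j.\]
Here $\beta_1\le\dots\le\beta_v$ are powers of $2$, and their product $\beta$ satisfies $\beta\ll\rho$ and $\sigma(\Q w)\ll(L^v\beta)^{-1}$.

For given $v$, there are $\ll\rho^v(\log q)^n$ choices of the $t_j$ and $\beta_j$. Fix one, and let $S$ be the sum of $\PP(X_0w=0)$ over the corresponding $w$. It suffices to show that $\rho^vS\ll L^{-n/200}$.

There are $O(\beta^n)$ tuples $(b_j)$, so $S\ll\beta^{J_0}L^{-vk_0}$. If $v\ge4/\varepsilon$, then $\rho\le L^{n/100}$ gives
\[\rho^vS\ll P^nL^{-4vn/5}\le P^nq^{-3n},\]
which is enough. Assume from now on that $v<4/\varepsilon$, so that
\begin{equation}\label{eq:small}
\rho^vq^{vJ_0}P^{J_0}\le L^{n/200}.
\end{equation}
If $\beta_v<q$, then $\beta\le q^v$ and $\rho^vS\ll L^{n/200-k_0}$, which is again enough.

Suppose finally that $\beta_v\ge q$. Let $Q$ be the largest divisor of $t_v$ composed of primes dividing $q$. Put
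\[\cB=\Z^v\cap\prod_j[-\beta_j,\beta_j],\qquad\pi:\Z^v\to\Z/qQ,\quad m\mapsto\sum_jt_jm_j,\qquad T=\#\pi(\cB).\]
We need two facts about $\pi$.

First, let $f$ be the number of points of $\ker\pi$ in the box dilated by $2$. Each fibre of $\pi$ has at most $f$ points in $\cB$. If it meets $\cB$, it has at least $f$ points in the box dilated by $3$. Hence $f\ll\beta/T$. Applying this to each coordinate, at most $O((\beta/T)^n)$ tuples $(b_j)$ give a prescribed class of $w$ modulo $qQ$.

Second, $t_vm_v$ covers $Q\Z/qQ\Z$ as $m_v$ runs through $[-\beta_v,\beta_v]$. So the image of $\cB$ modulo $Q$ has exactly $T/q$ elements.

We now count the classes modulo $qQ$ of those $w$ for which $X_0w=0$ is possible. Since $x$ is invertible modulo $qQ$, it is enough to count the classes of $xw$.
\begin{itemize}
\item For $i>k_0$, the vector $(x_i\cdot b_j)_j$ lies in a fixed union of $O(q^v)$ translates of $\cB$. So $x_i\cdot w$ takes $O(q^vT)$ values modulo $qQ$.
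\item For $i\le k_0$, we have $x_i\cdot w=-qK\cdot w$ for some $K\in\Z^n\cap[1,\kappa L]^n$, and $K\cdot w\equiv\sum_{j<v}t_jK\cdot b_j\pmod Q$. The vector $(K\cdot b_1,\dots,K\cdot b_{v-1},0)$ lies in a fixed union of $O(L^{v-1})$ translates of $\cB$. So $x_i\cdot w$ takes $O(L^{v-1}T/q)$ values modulo $qQ$.
\end{itemize}
Thus only $O\big(\beta^nq^{vJ_0}(L^{v-1}/q)^{k_0}\big)$ tuples contribute to $S$, each of them $O((L^v\beta)^{-k_0})$. Therefore
\[S\ll\beta^{J_0}q^{vJ_0}P^{-k_0}\ll q^{vJ_0}P^{J_0}L^{-n/100},\]
and \eqref{eq:small} concludes the proof.
\end{proof}

We fix $X_0$ satisfying (a), (b) and (c). A \emph{partial lift} with $k\ge k_0$ rows is a matrix obtained by appending to $X_0$ possible values of the random rows of indices $k_0+1,\dots,k$.

\begin{definition}\label{def:adm}
Let $X$ be a partial lift with $k$ rows, where $J=n-k\ge J_1$, and let $1\le D\le q^n$ be an integer. The pair $(X,D)$ is \emph{admissible} if $\Z^k/X\Z^n$ has a cyclic quotient of order $D$ and
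\[\lambda_1(\ker X)\ge\rho,\qquad\text{where}\qquad\rho^J=\frac{P^n}{D\,L^{n/100}E^{k-k_0}}.\]
A prime $d$ is \emph{suitable} for $X$ if $X$ has rank $k$ modulo $d$ and
\[q^{-3}L^{n/(100J)}\le d\le L^{n/(100J)}.\]
\end{definition}

By (c), the pair $(X_0,1)$ is admissible. From \eqref{eq:par} and $E^{k-k_0}\le L^{n/100}$, we get
\begin{equation}\label{eq:rho}
D\rho^J\ge P^nL^{-n/50},\qquad L^{n/(2J)}\le\rho\le P^{n/J}\le L^{n/100},\qquad\Theta^{90}\le d\le\rho^{1/50}.
\end{equation}
The group $\Z^k/X\Z^n$ has order $O(P^n)$, so $X$ loses rank modulo only $O(\log q)$ primes. By \eqref{eq:linnik}, every invertible class modulo $q$ therefore contains a suitable prime. A suitable prime divides neither $q$ nor $D$.

\subsection{Short vectors}\label{sec:short}

Property (a) lets us replace the radius $1/L$ in Proposition \ref{prop:ball} by a much smaller one. At that radius, congruences become equations.

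\begin{proposition}\label{prop:scale}
Let $X$ be a partial lift with $k$ rows, and let $c\in\Z^k$ with $|c|\le q$, possibly zero. Let $\Delta\supset\Z^n$ be a lattice with $[\Delta]\le H$ and $X\Delta\subset\Z^k+\Q c$. Then
\[N(\Delta)\le\Theta^4\,\#\{y\in\Delta\cap B(q^{-3}):Xy\in\Q c\}.\]
\end{proposition}

\begin{proof}
Suppose that $\Delta\cap B(1/L)$ contains independent vectors $y_1,\dots,y_u$. By \eqref{eq:height}, their span $U$ has height at most $H$. Write $Xy_j=c_j+s_jc$ with $c_j\in\Z^k$ and $0\le s_j<1$. Then $|c_j|\ll P/L+q\ll q$, and $XU$ lies in the span of $c,c_1,\dots,c_u$. Restricting to the first $k_0$ rows contradicts (a).

So $\Delta\cap B(1/L)$ lies in a subspace of dimension less than $u$. It is covered by $O(q^{3u})$ sets of diameter at most $q^{-3}$. Taking differences, $N(\Delta)\le\Theta^4\#(\Delta\cap B(q^{-3}))$.

Finally, let $y\in\Delta\cap B(q^{-3})$ and write $Xy=c'+sc$ with $c'\in\Z^k$. If $c=0$, then $|c'|<1$, so $Xy=0$. Otherwise, the $2\times2$ minors of $(c',c)$ are integers of size $O(Pq^{-2})$. They vanish, so $Xy\in\Q c$.
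\end{proof}

Given a prime $d$, a partial lift $X$ with $k$ rows and $c\in\Z^k$, define
\begin{align*}
\Delta_X(c)&=\{y\in d^{-1}\Z^n:Xy\in\Z^k+\Z\,c/d\},\\
W_X(c)&=\{w\in\Z^n:|w|\le dq^{-3},\ Xw\in\Q c\}.
\end{align*}
For $c\in\Z^n$, the same notation refers to $c_{\le k}$. If $X$ has rank $k$ modulo $d$, then $[\Delta_X(0)]=d^{n-k}$, and $[\Delta_X(c)]=d^{n-k+1}$ when $c_{\le k}\not\equiv0\pmod d$. If moreover $d^{n-k+1}\le H$ and $|c|\le q$, then Proposition \ref{prop:scale} gives
\begin{equation}\label{eq:NW}
N(\Delta_X(c))\le\Theta^4\,\#W_X(c).
\end{equation}

The set $W_X(c)$ can be large. For instance, if $x=I$ and $k<n$, the last column of $X$ is $q$ times a vector of norm $O(L)$. The next result shows that this is rare.

\begin{proposition}\label{prop:W}
Let $(X,D)$ be admissible with $k$ rows, and let $d$ be suitable for $X$. Then $W_X(0)=\{0\}$, each $W_X(c)$ is contained in a line, and
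\[\sum_{c\in\Z^k,\ |c|\le q}\big(\#W_X(c)-1\big)\le d\,\Theta^2.\]
\end{proposition}

\begin{proof}
By \eqref{eq:rho}, $\ker X$ has no nonzero vector of norm at most $2d^2$. This gives the first claim.

For nonzero $w\in W_X(c)$, write $Xw=tc^\circ$, with $c^\circ\in\Q c$ primitive and $1\le t\le d$. If also $w'\in W_X(c)$ and $Xw'=t'c^\circ$, then $t'w-tw'$ lies in $\ker X$ and has norm at most $2d^2$. So it vanishes, which gives the second claim. It also shows that $(t,c^\circ)$ determines $w$.

Each $c^\circ$ corresponds to at most $2q$ vectors $c$. It is therefore enough to show that, for fixed $t$, the vectors $c^\circ$ lie in a subspace of dimension less than $u$. Indeed, the sum is then at most $2q\cdot d\cdot(2q+1)^u\le d\Theta^2$.

If this fails, the lattice $\Delta=\{z\in t^{-1}\Z^n:Xz\in\Z^k\}$ contains independent vectors $z_1,\dots,z_u$ with $|z_j|\le d$ and $|Xz_j|\le q$. We bound the height of their span $U$. The group $A=\Z^k/X\Z^n$ has a cyclic quotient of order $D$, so
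\[[\Delta]=t^J\,\#(A/tA)\le d^{J+1}\,\#A/D.\]
Let $s_1,\dots,s_k\ll P$ be the singular values of $X$. Their product is the covolume of the lattice generated by the rows, which has index $\#A$ in its saturation. Hence
\[s_1\cdots s_k=\#A\cdot\covol(\ker X)\gg\#A\cdot\rho^J.\]
In an orthonormal basis of singular vectors, the $i$th coordinate of $z_j$ is $O(P/s_i)$ for $i\le k$, and the other $J$ coordinates are $O(d)$. All these bounds are $\gg1$, so
\[\|z_1\wedge\dots\wedge z_u\|\ll\frac{d^JP^k}{s_1\cdots s_k}.\]
By \eqref{eq:height} and \eqref{eq:rho}, we get $\hgt(U)\ll d^{2J+1}P^k/(D\rho^J)\le L^{n/20}$. But $X_0U$ is spanned by the integer vectors $X_0z_j$, of norm at most $q$. This contradicts (a).
\end{proof}

\subsection{Adding rows}

We first show that the kernel keeps a large first minimum, even when the new row is subject to congruences.

\begin{proposition}\label{prop:kernel}
Let $(X,D)$ be admissible with $k$ rows, where $J=n-k\ge J_1+1$. Let $d\le L^{n/(100J)}$ be either $1$ or a prime not dividing $q$. Let $\Delta$ be a lattice with
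\[\Z^n\subset\Delta\subset d^{-1}\Z^n,\qquad[\Delta]\le L^{n/100},\qquad X\Delta\subset\Z^k,\qquad N(\Delta)=1.\]
Let $Y$ be a random row of index $k+1$, conditioned on $Y\in\Delta^*$. With probability $1-o(1)$,
\[\lambda_1\Big(\ker\binom XY\Big)\ge\rho',\qquad\text{where}\qquad\rho'^{\,J-1}=\frac{\rho^J}{dE}.\]
\end{proposition}

\begin{proof}
We have $(\rho'/\rho)^{J-1}=\rho/(dE)$, which lies in $[1,P^{n/J}]$ by \eqref{eq:rho}. So $1\le\rho'/\rho\le P^{2n/J^2}\le E^{1/2}$, by \eqref{eq:par}. The lattice $\ker X$ has rank $J$, and its number of points in $B(\rho')$ is
\[\ll(\rho'/\rho)^J\le\frac{\rho}{dE^{1/2}}.\]

Consider a nonzero one, and let $w$ be a primitive vector of $\Delta$ on the same line. Choose a prime $e\in[\rho/d,2\rho/d]$; it is larger than $q$. The lattice $\Delta_1=\Delta+\Z w/e$ satisfies $[\Delta_1]=e[\Delta]\le H$ and $X\Delta_1\subset\Z^k$.

If $y\in\Delta_1\cap B(q^{-3})$ and $Xy=0$, then $dey\in\ker X$ has norm less than $\rho$, so $y=0$. Proposition \ref{prop:scale} with $c=0$ thus gives $N(\Delta_1)\le\Theta^4$.

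The conditions $Y\in\Delta^*$ and $Y\cdot w=0$ imply $Y\in\Delta_1^*$. By both parts of Proposition \ref{prop:ball}, the conditional probability that $Y\cdot w=0$ is $\ll\Theta^4/e\le\Theta^4d/\rho$. Summing over $w$, the conclusion fails with probability $\ll\Theta^4E^{-1/2}=o(1)$.
\end{proof}

Next, we create one linear relation modulo $d$ among the rows, and show that it behaves like a random congruence on a given set of vectors.

\begin{proposition}\label{prop:relation}
Let $(X,D)$ be admissible with $k$ rows, let $d$ be suitable for $X$, and let $k<l<n$. Let $\cN\subset\Z^n\cap B(q)$ with $\#\cN\ll d\Theta^{10}$. Form $X'$ by appending to $X$ independent random rows of indices $k+1,\dots,l$. With probability at least $1/2$, the matrix $X'$ has rank $l$ modulo $d$, satisfies $N(\Delta_{X'}(0))=1$, and has the following property.

Let $Z$ be a random row of index $l+1$, conditioned on $Z\in\Delta_{X'}(0)^*$, that is, on $Z\equiv aX'\pmod d$ for a (unique) $a\in\F_d^l$. Put
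\[\cL=\{c\in\Z^n:c_{l+1}\equiv a\cdot c_{\le l}\ (\mathrm{mod}\ d)\}.\]
Then $\EE\,\#(\cN\cap\cL)\ll\Theta^{10}$, and
\begin{equation}\label{eq:survive}
\PP(c\in\cL)\ll N(\Delta_{X'}(c))/d\qquad\text{for }c\in\Z^n\cap B(q)\text{ with }c_{\le l}\ne0.
\end{equation}
\end{proposition}

\begin{proof}
A random row satisfies a given nontrivial linear congruence modulo $d$ with probability $O(1/L)$. So $X'$ has rank $l$ modulo $d$ with probability $1-o(1)$.

We now estimate $N(\Delta_{X'}(c))$, using \eqref{eq:NW} and the inclusion $\Delta_{X'}(c)\subset\Delta_X(c)$. Call $c\in\Z^n\cap B(q)$ \emph{exceptional} if $c_{\le k}=0$ or $W_X(c)\ne\{0\}$. By \eqref{eq:par}, the last $J$ coordinates of $c$ take at most $\Theta$ values. Proposition \ref{prop:W} then gives
\begin{equation}\label{eq:exc}
\sum_{c\text{ exceptional}}N(\Delta_{X'}(c))\ll\Theta\cdot\Theta^4\cdot d\Theta^2.
\end{equation}

Now let $c$ be zero or not exceptional, so that $N(\Delta_X(c))\le\Theta^4$. Let $y\in\Delta_X(c)\cap B(1/L)$ be nonzero, and write $Xy\equiv sc_{\le k}/d\pmod{\Z^k}$. If $c\neq0$, then $s$ is determined modulo $d$, because $0<|c_{\le k}|<d$. In either case, $y\in\Delta_{X'}(c)$ forces the row $Y$ of index $k+1$ to satisfy the fixed congruence
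\[Y\cdot y\equiv sc_{k+1}/d\pmod1.\]
The lattice $\Z^n+\Z y$ contains $\Z^n$ with index $d$ and lies in $\Delta_X(c)$. By Proposition \ref{prop:ball}, the congruence has probability $O(\Theta^4/d)$. Hence
\[\EE\,N(\Delta_{X'}(c))\le1+O(\Theta^8/d)=1+o(1).\]
Taking $c=0$ shows that $N(\Delta_{X'}(0))=1$ with probability $1-o(1)$. Together with \eqref{eq:exc} and Markov's inequality, we also get, with probability at least $3/4$,
\begin{equation}\label{eq:total}
\sum_{c\in\cN}N(\Delta_{X'}(c))\ll d\Theta^{10}.
\end{equation}

Fix $X'$ with all these properties, and let $c$ be as in \eqref{eq:survive}. Choose $y\in d^{-1}\Z^n$ with $X'y\equiv c_{\le l}/d\pmod{\Z^l}$. Then $Z\cdot y\equiv a\cdot c_{\le l}/d\pmod 1$. So $c\in\cL$ if and only if $Z\cdot y\equiv c_{l+1}/d\pmod 1$. Together with the conditioning, this prescribes $Z$ modulo $1$ on
\[\Delta_{X'}(c)=\Delta_{X'}(0)+\Z y,\]
which contains $\Delta_{X'}(0)$ with index $d$. Proposition \ref{prop:ball} gives \eqref{eq:survive}.

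At most $\Theta$ vectors $c\in\cN$ have $c_{\le l}=0$. Summing \eqref{eq:survive} over the others and using \eqref{eq:total} bounds the expectation.
\end{proof}

Note that $\cL$ has index $d$ in $\Z^n$. It contains the columns of every $n\times n$ integer matrix whose first rows are $X'$ and $Z$.

\subsection{The iteration}

We construct admissible pairs $(X_s,D_s)$ with $k_0+2s$ rows, and lattices $\Z^n=\cC_0\supset\cC_1\supset\cdots$, such that:
\begin{enumerate}
\item[(I)] $D_s=[\Z^n:\cC_s]$ is a product of distinct primes congruent to $1$ modulo $q$;
\item[(II)] $\cC_s$ contains the columns of every $n\times n$ integer matrix extending $X_s$;
\item[(III)] $\lambda_n(\cC_s)\ll\gamma_s$, where $\gamma_s=(D_s\Theta^{10})^{1/n}$.
\end{enumerate}
There are fewer than $n$ steps, so the implied constants may grow at each of them. We start from $(X_0,1)$.

Suppose that $D_s<q^nL^{-n/10}$ and that $J=J_0-2s\ge J_1+2$. Choose a prime $d\equiv1\pmod q$ suitable for $X_s$, and put $D_{s+1}=dD_s$. Then $\gamma_{s+1}\le q$. By (III) and \eqref{eq:round}, the set $\cN=\cC_s\cap B(\gamma_{s+1})$ has $O(d\Theta^{10})$ elements.

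Append one random row to $X_s$. By Proposition \ref{prop:kernel} with $\Delta=\Z^n$ and with $1$ in place of $d$, the new matrix $X'$ gives an admissible pair $(X',D_s)$ with probability $1-o(1)$. We may thus fix such an $X'$ which also satisfies the conclusion of Proposition \ref{prop:relation}.

Next, append the conditioned row $Z$ of that proposition to obtain $X_{s+1}$, and set $\cC_{s+1}=\cC_s\cap\cL$. Since $d\nmid D_s$, properties (I) and (II) hold. The relations among the rows, modulo the primes dividing $D_{s+1}$, give a cyclic quotient of order $D_{s+1}$ of the cokernel of $X_{s+1}$.

We apply Proposition \ref{prop:kernel} to $(X',D_s)$ and $\Delta=\Delta_{X'}(0)$, for which $[\Delta]=d^{J-1}$. It shows that $(X_{s+1},D_{s+1})$ is admissible with probability $1-o(1)$. By Markov's inequality, with probability at least $1/2$,
\[\#\big(\cC_{s+1}\cap B(\gamma_{s+1})\big)=\#(\cN\cap\cL)\ll\Theta^{10}=\gamma_{s+1}^n/D_{s+1}.\]
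This is (III), by \eqref{eq:round}. We fix $Z$ with both properties.

Suppose that the construction ran through all $J=J_0,J_0-2,\dots$ with $J\ge J_1+2$. The sum of these $1/J$ is asymptotic to $\frac12\log(J_0/J_1)\sim\frac3{80}\log n$ as $n\to\infty$. For large $n$, we would get
\[\frac{\log D_s}{\log q}\ge\sum_J\Big(\frac{\varepsilon n}{100J}-3\Big)\ge\frac{11}{10}\,n,\]
which contradicts $D_s\le q^n$. So the construction stops because $D_s$ has become large. If $m$ is the last index, then
\begin{equation}\label{eq:stop}
q^nL^{-n/10}\le D_m\le q^nL^{-9n/100}.
\end{equation}

\subsection{The last row}

So far, we have only bounded the largest minimum of $\cC_s$. One more congruence, involving the last row, will remove all the short vectors.

Choose a prime $d\equiv\delta\pmod q$ suitable for $X_m$. By \eqref{eq:stop}, $d^{1/n}\gamma_m\le q$. Put
\[\cN=\bigcup_{s\le m}\big(\cC_s\cap B(d^{1/n}\gamma_s)\big),\qquad\cN_0=\bigcup_{s\le m}\big(\cC_s\cap B(\gamma_s)\big)\setminus\{0\}.\]
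By (III), $\#\cN\ll d\Theta^{10}$ and $\#\cN_0\ll\Theta^{10}$. Apply Proposition \ref{prop:relation} to $(X_m,D_m)$ with $l=n-1$, and fix $X'$ satisfying its conclusion. Let $X$ be the square matrix with rows $X'$ and $Z$. We claim that
\begin{equation}\label{eq:claim}
\PP(c\in\cL)\ll\Theta^{-11}\qquad(c\in\cN_0).
\end{equation}

Write $c'=c_{\le n-1}$. If $c'=0$, then $c\notin\cL$, because $0<|c_n|<d$. If $c'\ne0$ and $\#W_{X'}(c)\le d\Theta^{-15}$, then \eqref{eq:claim} follows from \eqref{eq:survive} and \eqref{eq:NW}.

In the remaining case, $W_{X'}(c)$ has more than $d\Theta^{-15}$ points. It lies in $W_{X_m}(c)$, hence in a line by Proposition \ref{prop:W}. So it contains a primitive vector $w$ with $|w|\le\Theta^{15}$. Write $bX'w=tc'$, with integers $1\le b\le q$ and $|t|\ll P\Theta^{15}$. If $c\in\cL$, then
\[bZ\cdot w\equiv t\,a\cdot c'\equiv tc_n\pmod d.\]
Both ends are $O(qP\Theta^{15})$, so they are equal by \eqref{eq:rho}. Thus $Xw=t'c^\circ$, where $t'\in\Z$ and $c^\circ\in\Q c$ is primitive, so that $|c^\circ|\le q$. Since $w$ is primitive and $X$ is invertible modulo $q$, we have $(t',q)=1$. Restricting to the first $k_0$ rows contradicts (b). So $c\notin\cL$ in this case, and \eqref{eq:claim} is proved.

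We can therefore choose $Z$ such that $\cN_0\cap\cL=\emptyset$ and $\#(\cN\cap\cL)\ll\Theta^{10}$. The lattices $\Gamma_s=\cC_s\cap\cL$ decrease with $s$, contain $X\Z^n$, and have index $dD_s\equiv\delta\pmod q$ in $\Z^n$. By \eqref{eq:round},
\[\gamma_s<\lambda_1(\Gamma_s)\le\lambda_n(\Gamma_s)\ll d^{1/n}\gamma_s.\]

With $\omega=L^{1/10}$, we have $d^{1/n}\le\omega$, $\gamma_0\le\omega$ and $\gamma_{s+1}\le\omega\gamma_s$. By \eqref{eq:stop}, also $\gamma_m\ge q/\omega$. Given $\alpha\in[0,1]$, let $s$ be minimal with $\gamma_s\ge q^\alpha/\omega$. Then $\gamma_s\le q^\alpha\omega$, and $\Gamma(\alpha)=\Gamma_s$ has the required properties. This proves Theorem \ref{thm:lift}.\qed

\section{Proofs of Theorems \ref{thm:two} and \ref{thm:many}}

Both statements are trivial for bounded $n$, by enlarging $C$. They are also trivial when $q$ is bounded in terms of $n$. So we may use Theorem \ref{thm:lift}. Let $b(\alpha)$ be the matrix of a reduced basis of $\Gamma(\alpha)$, with positive determinant. By Proposition \ref{prop:gn}(1),
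\begin{equation}\label{eq:basis}
|b(\alpha)|\ll q^\alpha L^{1/5},\qquad|b(\alpha)^{-1}|\ll q^{-\alpha}L^{1/10},\qquad\det b(\alpha)\equiv\delta\pmod q.
\end{equation}

\subsection{Proof of Theorem \ref{thm:many}}

Take $\delta=1$, and put $b_0=I$, $b_r=X$ and $b_i=b(\alpha_1+\dots+\alpha_i)$ for $0<i<r$. The lattices $b_i\Z^n$ decrease, so the matrices $g_i=b_{i-1}^{-1}b_i$ are integral. Their product is $X$. By \eqref{eq:basis}, $|g_i|\ll q^{\alpha_i}L^{11/10}$. Modulo $q$, we have $\det g_i\equiv1$ for $i<r$ and $\det g_r\equiv\det x$.\qed

\subsection{Proof of Theorem \ref{thm:two}}

It remains to make the entries positive. Choose primes $p_1\in[L,2L]$ and $p_2\in[L^4,2L^4]$ not dividing $q$. Let $M=\lceil L^7\rceil$. Let $T\in\SL_n(\Z)$ be the matrix which, acting on the right, adds $M$ times the first column to each of the others. Apply Theorem \ref{thm:lift} to $(p_1p_2)^{-1}xT^{-1}$, with $\delta=(p_1^{n-1}p_2)^{-1}$. With $g'=b(1/2)$ and $h'=g'^{-1}X$, we get
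\[X=g'h',\qquad|g'|,|h'|\ll q^{1/2}L^{11/10},\qquad|g'||h'|\ll qL^2.\]

Let $v$ be the first column of $h'$. After a signed permutation of the rows of $h'$, and the inverse operation on the columns of $g'$, we may assume that $v_1=|v|$. The entries of $g'v$ are entries of $X$, so they are at least $q$. In particular, $v_1\gg q/|g'|\gg|h'|L^{-2}$.

Let $e_1,\dots,e_n$ be the standard basis. Define $z\in\Z^n$ by $z_1=p_2$ and $z_j=\lfloor p_2v_j/v_1\rfloor-1$ for $j\ge2$. Then
\[v=\frac{v_1}{p_2}\Big(z+\sum_{j\ge2}\theta_je_j\Big)\qquad\text{with }1\le\theta_j<2.\]
Let $R$ be the matrix with columns $z,\ z+p_1e_2,\ \dots,\ z+p_1e_n$. Its determinant is $p_1^{n-1}p_2$. The matrix $R'=p_1p_2R^{-1}$ is integral, since
\[R'e_j=p_2(e_j-e_1)\quad(j\ge2),\qquad R'e_1=p_1e_1-\sum_{j\ge2}z_j(e_j-e_1).\]
Both $|R|$ and $|R'|$ are $O(L^4)$. Set $g=g'R$ and $h=R'h'T$. Then
\[gh=p_1p_2XT\equiv x\pmod q,\qquad\det g\equiv\pm1\pmod q,\qquad|g|,|h|\ll q^{1/2}L^{13}.\]

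Each column of $g$ is $(p_2/v_1)g'v+O(L|g'|)$. The entries of the main term are at least $L^4q/|h'|\gg L^2|g'|$, so $g$ has positive entries.

The first column of $h$ is
\[R'v=v_1\Big(\big(p_1-\sum_{j\ge2}\theta_j\big)e_1+\sum_{j\ge2}\theta_je_j\Big),\]
and its entries are at least $v_1$. The other columns are $MR'v+O(L^4|h'|)$, and $Mv_1\gg L^5|h'|$. So $h$ has positive entries too.

If necessary, exchange two columns of $g$ and the corresponding rows of $h$. Then $\det g\equiv1$ and $\det h\equiv\det x\pmod q$, which completes the proof.\qed

\end{document}
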